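\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem*{intthm}{Theorem}
\numberwithin{equation}{section}

\def\bQ{\mathbb Q}
\def\bZ{\mathbb Z}
\def\bF{\mathbb F}
\def\bL{\mathbb L}
\def\bP{\mathbb P}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\fg{\mathfrak g}
\def\fp{\mathfrak p}
\def\fu{\mathfrak u}
\def\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\title[Free subalgebras and growth of elliptic derivations]{Free subalgebras and the growth of the Lie algebra of elliptic derivations}
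\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hain and Matsumoto ask whether the fundamental group of universal mixed elliptic motives acts faithfully on the fundamental Lie algebra of a once-punctured elliptic curve. We prove that the action is faithful on the Lie subalgebra attached to any one Eisenstein series. We also prove that the image of the whole geometric Lie algebra has exponential growth rate greater than $1.56$, while that Lie algebra itself has growth rate at most $1.618\ldots$. The second result rests on a complete presentation of the depth-graded algebra of elliptic derivations modulo three. The general question remains open.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:1}

The subject of this paper is the size of the Lie algebra generated by Tsunogai's derivations $\eps_{2k}$ \cite{Tsunogai}. We begin with the corresponding problem in genus zero.

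The Lie algebra of mixed Tate motives over $\bZ$ is free on generators $\sigma_3,\sigma_5,\ldots$, and it acts on the fundamental Lie algebra of $\bP^1\setminus\{0,1,\infty\}$. Two features of this action matter here.
\begin{enumerate}
\item[(i)] It is faithful, by a theorem of Brown \cite{Brown:MTM}. In particular, the dimension of its image is known in every weight.
\item[(ii)] Faithfulness is lost in the associated graded for the depth filtration, where every cusp form for $\mathrm{SL}_2(\bZ)$ gives a quadratic relation \cite{Goncharov,Brown:Depth}.
\end{enumerate}

In genus one, the fundamental Lie algebra is the free Lie algebra $\fp=\bL(a,b)$. For $k\geq0$ it carries a derivation $\eps_{2k}$ with $\eps_{2k}(a)=\ad^{2k}(a)(b)$ and $\eps_{2k}([a,b])=0$. Let $\fu$ be the Lie algebra generated by
\[
\eps_{2k}^{(j)}:=\ad^j(\eps_0)(\eps_{2k}),\qquad k\geq1,\quad 0\leq j\leq 2k-2,
\]
graded by giving $\eps^{(j)}_{2k}$ weight $2k$. The generators of weight $2k$ correspond to the Eisenstein series of that weight. Through the differential equation of the elliptic KZB associator \cite{Enriquez}, the relations in $\fu$ determine which combinations of iterated Eisenstein integrals occur in elliptic multiple zeta values \cite{BMS,LMS}.

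Let $\fu^{\rm geom}$ be the weight-graded Lie algebra of the pro-unipotent radical of the geometric fundamental group of $\mathsf{MEM}_{\vec 1}$, the category of universal mixed elliptic motives. By Hain and Matsumoto \cite{HM}, it is generated by elements $\mathbf e^{(j)}_{2k}$ with the same indices and weights as above, and $\mathbf e^{(0)}_2$ is central. Its action on $\fp$ is a surjection
\begin{equation} \label{eqn:monodromy}
\fu^{\rm geom}\longrightarrow\fu,
\end{equation}
which sends $\mathbf e^{(j)}_{2k}$ to a non-zero multiple of $\eps^{(j)}_{2k}$. They ask whether the analog of (i) holds (\cite{HM}, \S 24.2), and in particular whether \eqref{eqn:monodromy} is injective.

The difficulty is that cusp forms now give relations before one passes to any associated graded. The first is Pollack's relation $[\eps_4,\eps_{10}]=3[\eps_6,\eps_8]$ \cite{Pollack}. Further relations were constructed by Baumard and Schneps \cite{BS} and by Hain and Matsumoto \cite{HM}. These bound $\fu$ from above, whereas the question requires bounds from below. The results of that kind known to us concern small weight or short brackets: Pollack's determination of the quadratic relations, the computations of \cite{BMS}, and the work of Brown \cite{Brown:Depth3} and of Cao, Li and Zhou \cite{CLZ} in length three.

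We do not settle the question of Hain and Matsumoto in general. We prove two results which hold for brackets of all lengths. The first answers the question for a single Eisenstein series.

\begin{intthm}[Theorem \ref{thm:free} below]
Each of the following families freely generates a free Lie subalgebra of $\fu$:
\begin{enumerate}
\item[\rm (i)] the derivations $\eps^{(0)}_{2k},\ldots,\eps^{(2k-2)}_{2k}$, for any fixed $k\geq2$;
\item[\rm (ii)] the derivations $\eps^{(1)}_{2k}$ and $\eps^{(2)}_{2k}$, for all $k\geq 2$ together.
\end{enumerate}
In particular, \eqref{eqn:monodromy} is injective on the corresponding subalgebras of $\fu^{\rm geom}$.
\end{intthm}

The second result concerns all Eisenstein series at once. For a graded vector space $W$, put $\gamma(W):=\limsup_n(\dim W_n)^{1/n}$.

\begin{intthm}[Theorem \ref{thm:growth} below]
We have
\[
1.56<\gamma(\fu)\leq\gamma(\fu^{\rm geom})\leq\frac{1+\sqrt5}{2}=1.618\ldots
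\]
\end{intthm}

Thus a kernel of \eqref{eqn:monodromy}, if there is one, lowers the growth rate by less than four percent. For comparison, $\gamma(\fp)=2$.

Both proofs use the fact that the leading term of a generator of $\fu$, for the elliptic depth filtration, is determined by its action on the meta-abelian quotient of $\fp$. This action is given by an even polynomial in two variables. The leading terms act on polynomials by an explicit formula, a two-variable version of the linearized Ihara action \cite{Brown:Depth}. Theorem \ref{thm:free} follows by restricting this formula to an affine line. For Theorem \ref{thm:growth}, we reduce it modulo three and determine all relations between the resulting operators (Theorem \ref{thm:presentation}). They are quadratic, and they are few enough for the Golod--Shafarevich inequality to apply.

Several ingredients have precedents. The idea of simplifying the depth-graded Ihara bracket by reduction modulo a prime is due to Deligne \cite{Deligne}. The link between depth and the Steinberg modules of general linear groups was found by Goncharov \cite{Goncharov} and developed by Charlton, Radchenko and Rudenko \cite{CRR}. The relations of Section \ref{ssec:5.1} are Kohno's holonomy relations \cite{Kohno} for a projective space over $\bF_3$, and their normal form is the one familiar from fiber-type arrangements \cite{FR}. The use of the projectivity of the Steinberg module to split polynomial rings is modeled on Mitchell and Priddy \cite{MP}.

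Section \ref{sec:2} fixes notation. In Section \ref{sec:3} we compute the leading terms of the generators. Theorem \ref{thm:free} is proved in Section \ref{sec:4}, and Theorem \ref{thm:growth} in Section \ref{sec:5}.

\section{Preliminaries} \label{sec:2}

\subsection{Notation}

Vector spaces are over $\bQ$ unless another field is named. We write $\bL(W)$ and $T(W)$ for the free Lie algebra and the tensor algebra on $W$, and $\cU(\fg)$ for the enveloping algebra of $\fg$. Nothing is completed. A hat over a variable means that the variable is omitted. For a function $w$ of $r-1$ arguments, we abbreviate $w(x_1,\ldots,\widehat{x_i},\ldots,x_r)$ to $w(\widehat{x_i})$.

\subsection{The elliptic derivations}

Put $\theta:=[a,b]\in\fp$.

\begin{dfn}[Tsunogai]
For $k\geq0$, let $\eps_{2k}$ be the derivation of $\fp$ given by
\begin{equation} \label{eqn:eps}
\eps_{2k}(a)=\ad^{2k}(a)(b),\qquad
\eps_{2k}(b)=\sum_{j=0}^{k-1}(-1)^j[\ad^j(a)(b),\ad^{2k-1-j}(a)(b)].
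\end{equation}
\end{dfn}

It is standard that $\eps_{2k}(\theta)=0$, and that $\ad^{2k-1}(\eps_0)(\eps_{2k})=0$ for $k\geq1$ (cf. \cite{Pollack,HM}). The derivation $\eps_2=-\ad(\theta)$ is central in $\fu$. An element of $\fu$ of weight $n$ raises the degree in $\fp$ by $n$.

\subsection{Growth of graded algebras}

All our weights are even, so we write Hilbert series as $H_W(s)=\sum_n\dim(W_{2n})s^n$.

\begin{lem}[Golod--Shafarevich] \label{lem:GS}
Let $A=T(W)/(R)$ be an algebra over a field, where $W$ is positively graded and $R\subset W\otimes W$ is a graded subspace. Suppose that $H_W$ and $H_R$ converge at $s_0>0$, and that $1-H_W(s_0)+H_R(s_0)<0$. Then $H_A$ diverges at $s_0$.
\end{lem}

\begin{proof}
The sequence $R\otimes A\to W\otimes A\to A_{>0}\to0$ is exact. Hence $(1-H_W+H_R)H_A\geq1$ coefficientwise. If $H_A(s_0)$ were finite, the left hand side would be negative at $s_0$.
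\end{proof}

\section{Leading terms for the depth filtration} \label{sec:3}

\subsection{The associated graded Lie algebra}

The elliptic depth filtration (\cite{HM}, \S 27) is given by $D^0=\fp$, $D^1=[\fp,\fp]$ and $D^{i+1}=[D^1,D^i]$ for $i\geq1$. We use the following description of the meta-abelian quotient $\fp/D^2$ (cf. \cite{Matthes}, \S 3). There is an isomorphism
\[
P:=\bQ[U,V]\stackrel{\cong}{\longrightarrow}D^1/D^2,\qquad U^iV^j\mapsto\ad^i(a)\ad^j(b)(\theta).
\]
Under it, $\ad(a)$ and $\ad(b)$ are multiplication by $U$ and $V$, and, with the sign convention \eqref{eqn:eps}, $\eps_0$ acts as $V\partial/\partial U$. The Lie algebra $D^1$ is free by the Shirshov--Witt theorem (\cite{Reutenauer}, Theorem 2.5). Therefore
\[
\gr_D\fp=(\bQ a\oplus\bQ b)\ltimes\bL(P),
\]
where the first factor is abelian.

We identify $P^{\otimes r}$ with the ring $\cP_r$ of polynomials in $r$ vector variables $u_i=(U_i,V_i)$. Thus $\bL(P)\subset T(P)=\bigoplus_{r\geq0}\cP_r$. On $\cP_r$, the elements $a$ and $b$ act as multiplication by the two coordinates of $u_1+\dots+u_r$.

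Let $E\subset P$ be the space of even polynomials. We give a homogeneous $f\in E$ the weight $\deg(f)+2$. The polynomials $(V\partial/\partial U)^jU^{2k-2}$, for $k\geq1$ and $0\leq j\leq2k-2$, form a basis of $E$. Let $f\mapsto\delta_f$ be the linear map $E\to\fu$ which sends them to the $\eps^{(j)}_{2k}$.

\begin{prop} \label{prop:leading}
For $f\in E$, we have $\delta_f(\theta)=0$ and
\begin{equation} \label{eqn:metab}
\delta_f(a)\equiv Uf,\qquad\delta_f(b)\equiv Vf\mod D^2.
\end{equation}
Moreover, $\delta_f(D^i)\subset D^{i+1}$ for all $i\geq0$.
\end{prop}

\begin{proof}
The first statement is clear. For $f=U^{2k-2}$, the congruences follow from \eqref{eqn:eps}, since the summands with $j\geq1$ lie in $D^2$. If a derivation $\delta$ satisfies them for $f$, then
\[
[\eps_0,\delta](a)\equiv\eps_0(Uf)-Vf=U\eps_0(f),\qquad[\eps_0,\delta](b)\equiv V\eps_0(f).
\]
This proves \eqref{eqn:metab}. Next, $\delta_f(D^0)\subset D^1$. Since $D^1$ is the ideal generated by $\theta$, and $\delta_f(\theta)=0$, the Leibniz rule gives $\delta_f(D^1)\subset D^2$. The remaining inclusions follow by induction.
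\end{proof}

Let $\bar\delta_f$ be the derivation of degree one of $\gr_D\fp$ induced by $\delta_f$, and let $\fg$ be the Lie algebra generated by the $\bar\delta_f$.

\begin{cor} \label{cor:compare}
\begin{enumerate}
\item[\rm (i)] We have $\dim\fg_n\leq\dim\fu_n$ in every weight $n$.
\item[\rm (ii)] Let $W\subset E$ be a subspace. If $\bL(W)\to\fg$ is injective, then so is $\bL(W)\to\fu$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $F^r\fu$ consist of the $\delta\in\fu$ with $\delta(D^i)\subset D^{i+r}$ for all $i$. This filtration is compatible with brackets and finite in each weight. Its associated graded is a Lie algebra of derivations of $\gr_D\fp$ which contains $\fg$. This gives (i). If a non-zero Lie polynomial in the $\delta_f$ vanishes, then its part of lowest length vanishes on the $\bar\delta_f$. This gives (ii).
\end{proof}

\subsection{A representation on polynomials}

From now on, we use the coordinates $x_i:=u_1+\dots+u_i$ on $\cP_r$.

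\begin{prop} \label{prop:rep}
There is a representation of $\fg$ on $\bigoplus_r\cP_r$ in which $\bar\delta_f$ acts by the operator $\rho(f):\cP_{r-1}\to\cP_r$ given by
\begin{equation} \label{eqn:rho}
(\rho(f)w)(x_1,\ldots,x_r)=f(x_1)w(\widehat{x_1})+\sum_{i=1}^{r-1}f(x_{i+1}-x_i)\big(w(\widehat{x_{i+1}})-w(\widehat{x_i})\big).
\end{equation}
\end{prop}

\begin{proof}
Consider the derivations $\delta$ of $\gr_D\fp$ of positive degree for which there is $\phi\in\bL(P)$ with $\delta(h)=[h,\phi]$ for $h=a,b$. The element $\phi$ is unique, because $a$ acts injectively on $\cP_r$ for $r\geq1$. If $\delta,\delta'$ correspond to $\phi,\phi'$, then by the Jacobi identity $[\delta,\delta']$ corresponds to $\delta(\phi')-\delta'(\phi)+[\phi,\phi']$. Hence these derivations form a Lie algebra, and $w\mapsto\delta(w)+\phi w$ is a representation of it on $T(P)$.

By \eqref{eqn:metab}, $\bar\delta_f$ is such a derivation, with $\phi=f$. The derivation $\partial_f:=\bar\delta_f+\ad(f)$ kills $a$ and $b$, so it commutes with their action. It sends $\theta$ to $[f,\theta]$. Therefore
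\[
\partial_f(g)=g(u_1+u_2)\big(f(u_1)-f(u_2)\big),\qquad g\in P.
\]
For $w\in\cP_{r-1}$, the element $\bar\delta_f(w)+fw=\partial_f(w)+wf$ of $T(P)$ is thus
\[
\sum_{i=1}^{r-1}\big(f(u_i)-f(u_{i+1})\big)w(u_1,\ldots,u_i+u_{i+1},\ldots,u_r)+f(u_r)w(u_1,\ldots,u_{r-1}).
\]
Merging $u_i$ with $u_{i+1}$ amounts to omitting $x_i$. Collecting the terms which contain each $f(u_i)$ gives \eqref{eqn:rho}.
\end{proof}

\begin{dfn}
Let $\Sigma:T(E)\to\bigoplus_r\cP_r$ be the linear map
\[
\Sigma(f_1\otimes\dots\otimes f_r):=\rho(f_1)\cdots\rho(f_r)1,\qquad 1\in\cP_0.
\]
\end{dfn}

By Proposition \ref{prop:rep}, $\Sigma$ factors through $\cU(\fg)$.

\section{Free subalgebras} \label{sec:4}

In this section we restrict \eqref{eqn:rho} to the line $V=1$.

\begin{thm} \label{thm:free}
\begin{enumerate}
\item[\rm (i)] For each $k\geq2$, the derivations $\eps^{(j)}_{2k}$, $0\leq j\leq2k-2$, freely generate a free Lie algebra.
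\item[\rm (ii)] The derivations $\eps^{(1)}_{2k},\eps^{(2)}_{2k}$, for all $k\geq2$, freely generate a free Lie algebra.
\end{enumerate}
\end{thm}

\begin{proof}
Put $x_i=(y_i,1)$ and $Q_r=\bQ[y_1,\ldots,y_r]$. Formula \eqref{eqn:rho} descends to operators $\rho(f):Q_{r-1}\to Q_r$, in which $f(x_1)$ becomes $f(y_1,1)$ and $f(x_{i+1}-x_i)$ becomes $f(y_{i+1}-y_i,0)$. Let $W\subset E$ be the span of the polynomials corresponding to the family in question. We show that
\begin{equation} \label{eqn:onestep}
W\otimes Q_{r-1}\to Q_r,\qquad f\otimes w\mapsto\rho(f)w,
\end{equation}
is injective for all $r\geq1$. By induction on $r$, the map $\Sigma$ is then injective on $T(W)$. Hence $\bL(W)\to\fg$ is injective, and Corollary \ref{cor:compare}.(ii) gives the theorem.

In case (ii), $W$ has the basis $U^{2k-3}V$, $U^{2k-4}V^2$, for $k\geq2$. These polynomials vanish at $V=0$. They therefore act as the operators $w\mapsto y_1^mw(y_2,\ldots,y_r)$, with each $m\geq0$ occurring exactly once. So \eqref{eqn:onestep} is injective.

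In case (i), put $n=2k-2\geq2$. Then $W$ has the basis $U^mV^{n-m}$, $0\leq m\leq n$. An element of the kernel of \eqref{eqn:onestep} is given by $w_0,\ldots,w_n\in Q_{r-1}$ with
\begin{equation} \label{eqn:kernel}
\sum_{m=0}^ny_1^mw_m(y_2,\ldots,y_r)+\sum_{i=1}^{r-1}(y_{i+1}-y_i)^n\big(w_n(\widehat{y_{i+1}})-w_n(\widehat{y_i})\big)=0.
\end{equation}
Suppose that $r\geq2$ and that $w_n$ has degree $d\geq1$ in its first variable. The term $(y_2-y_1)^nw_n(y_1,y_3,\ldots,y_r)$ has degree $n+d$ in $y_1$. Every other term has degree at most $\max(n,d)$, which is a contradiction. Hence $r=1$, or $w_n$ does not depend on its first variable. In either case the second sum in \eqref{eqn:kernel} does not depend on $y_1$. Comparing coefficients of $y_1^n$ gives $w_n=0$. The second sum then vanishes, and so do all the $w_m$.
\end{proof}

\begin{cor}
For $k\geq2$, the Lie algebra generated by $\eps_0$ and $\eps_{2k}$ has the single defining relation $\ad^{2k-1}(\eps_0)(\eps_{2k})=0$.
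\end{cor}

\begin{proof}
By Lazard elimination, the Lie algebra with this presentation is the semidirect product of $\bQ\eps_0$ with the free Lie algebra on the $\eps^{(j)}_{2k}$, $0\leq j\leq2k-2$. The latter injects by Theorem \ref{thm:free}.(i), and it has positive weights, while $\eps_0\neq0$ has weight zero.
\end{proof}

\section{The growth rate} \label{sec:5}

The map $\Sigma$ is defined over $\bZ$, and we now determine its kernel modulo three. Section \ref{ssec:5.1} treats the same problem for functions on a finite vector space. Section \ref{ssec:5.2} transfers the answer to polynomials, and Section \ref{ssec:5.3} deduces the bound on the growth rate. In Sections \ref{ssec:5.1} and \ref{ssec:5.2}, all coefficients, including those of $E$ and $\cP_r$, are taken in $\bF_3$.

\subsection{The finite model: lines over the field with three elements} \label{ssec:5.1}

Fix $r\geq1$ and let $L=\bF_3^r$, with basis $e_1,\ldots,e_r$. Formula \eqref{eqn:rho} also makes sense for an even function $f$ on $L$ and functions $w$ on powers of $L$. We identify a function $w$ on $L^m$ with the element $\sum w(x_1,\ldots,x_m)t_{x_1}\cdots t_{x_m}$ of the free algebra $\bF_3\langle t_x:x\in L\rangle$.

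For a line $\ell=\{0,\alpha,-\alpha\}$, let $1_\ell$ be the characteristic function of $\{\alpha,-\alpha\}$, and put $\rho_\ell:=\rho(1_\ell)$. Then \eqref{eqn:rho} reads
\begin{equation} \label{eqn:rhoell}
\rho_\ell(w)=c_\ell w+d_\ell(w),\qquad c_\ell:=t_\alpha+t_{-\alpha},
\end{equation}
where $d_\ell$ is the derivation with $d_\ell(t_x)=[t_x,t_{x+\alpha}+t_{x-\alpha}]$.

\begin{lem} \label{lem:holonomy}
If $\ell$ is a line in a plane $\Pi\subset L$, then $\sum_{\ell'\subset\Pi}[\rho_\ell,\rho_{\ell'}]=0$.
\end{lem}

\begin{proof}
Put $\tau_x=\sum_{y\in x+\Pi}t_y$, and let $c$ and $d$ be the sums of the $c_{\ell'}$ and of the $d_{\ell'}$ over the four lines $\ell'\subset\Pi$. Then $c=\tau_0-t_0$. On the subalgebra generated by the $t_y$ with $y\in x+\Pi$, the derivation $d$ is $w\mapsto[w,\tau_x]$. This subalgebra is stable under $d_\ell$, and $d_\ell(\tau_x)=0$ by antisymmetry. Hence $[d_\ell,d]=0$. The commutator in question is therefore left multiplication by
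\[
[c_\ell,c]+d_\ell(c)-d(c_\ell)=[c_\ell,\tau_0-t_0]-[t_0,c_\ell]-[c_\ell,\tau_0]=0.\qedhere
\]
\end{proof}

Let $L_j$ be the span of $e_1,\ldots,e_j$. The \emph{level} of a line $\ell$ is the least $j$ with $\ell\subset L_j$. A sequence of lines is \emph{standard} if its levels are non-increasing.

\begin{lem} \label{lem:independent}
The elements $\rho_{\ell_1}\cdots\rho_{\ell_m}(1)$, for all standard sequences $(\ell_1,\ldots,\ell_m)$ with $m\geq0$, are linearly independent.
\end{lem}

\begin{proof}
We prove this for sequences of lines in $L_j$, by induction on $j$. The case $j=0$ is trivial. Put $Z=e_j+L_{j-1}$. Every line of level $j$ contains exactly one $\alpha\in Z$, and we write $\rho_\alpha$ for its operator. A linear relation has the form
\begin{equation} \label{eqn:relation}
\sum_{m\geq0}\ \sum_{\underline\alpha\in Z^m}\rho_{\alpha_1}\cdots\rho_{\alpha_m}(w_{\underline\alpha})=0,
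\end{equation}
where $w_{\underline\alpha}$ is a combination of the elements attached to standard sequences in $L_{j-1}$. In particular, $w_{\underline\alpha}$ involves only letters $t_x$ with $x\in L_{j-1}$. By induction, it suffices to show that all $w_{\underline\alpha}$ vanish. Suppose not, and let $m$ be maximal such that $w_{\underline\alpha}\neq0$ for some $\underline\alpha\in Z^m$.

Call a word \emph{good} if it has the form $vv'$, where the letters of $v$ are indexed by $L_{j-1}$ and those of $v'$ by $Z$. We compute the part of \eqref{eqn:relation} made of good words with exactly $m$ letters indexed by $Z$. By \eqref{eqn:rhoell}, each term of $\rho_\alpha$ inserts one letter. Deleting letters from a good word leaves a good word. So only sequences $\underline\alpha$ of length $m$ contribute, and at every step a letter indexed by $Z$ must be inserted into a good word $vv'$, with a good word as the result.

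The operator $\rho_\alpha$ inserts $t_{\pm\alpha}$ at the front, or $t_{x\pm\alpha}$ next to a letter $t_x$. If $x\in Z$, then neither $x+\alpha$ nor $x-\alpha$ lies in $Z$. Hence exactly one insertion is allowed, and it has coefficient one. It is
\[
vv'\mapsto v\,t_{z(v)+\alpha}\,v',
\]
where $z(v)$ is the index of the last letter of $v$, and $z(v)=0$ if $v$ is empty. Writing $w_{\underline\alpha}=\sum_vw_{\underline\alpha}(v)v$, we obtain
\[
\sum_{\underline\alpha\in Z^m}\sum_vw_{\underline\alpha}(v)\;v\,t_{z(v)+\alpha_1}\cdots t_{z(v)+\alpha_m}=0.
\]
Distinct pairs $(\underline\alpha,v)$ give distinct words. This contradicts the choice of $m$.
\end{proof}

Let $G=\GL(L)$, and let $\cT$ be the $G$-module of functions on $L^r$ which are supported on ordered bases of $L$. Let $\cF\subset\cT$ consist of the functions which are even in each argument. It has the basis $1_{\ell_1}\otimes\dots\otimes1_{\ell_r}$, where $(\ell_1,\ldots,\ell_r)$ runs over the \emph{frames}, that is, the sequences of lines with direct sum $L$.

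Regard $f_1\otimes\dots\otimes f_r$ as the function $f_1(x_1)\cdots f_r(x_r)$. By \eqref{eqn:rho} and induction on $r$, the map $\Sigma$ in length $r$ is a fixed integral combination of substitutions
\begin{equation} \label{eqn:substitution}
F(x_1,\ldots,x_r)\mapsto F\Big(\sum_jm_{1j}x_j,\ldots,\sum_jm_{rj}x_j\Big)
\end{equation}
with $(m_{ij})\in\GL_r(\bZ)$. The same combination therefore defines a $G$-linear map $\Sigma:\cF\to\cT$, which sends a frame to $\rho_{\ell_1}\cdots\rho_{\ell_r}(1)$. For a function $F$ of two arguments, put
\begin{equation} \label{eqn:pi}
(\pi F)(x,y):=\sum_{\lambda\in\bF_3}\big(F(x,y+\lambda x)-F(y,x+\lambda y)\big).
\end{equation}
This operator preserves evenness in each argument. Let $\pi_i$ denote $\pi$ acting on the arguments $i$ and $i+1$.

\begin{prop} \label{prop:split}
We have $\Sigma\pi_i=0$ on $\cF$ for $1\leq i<r$. Moreover, there are $G$-linear maps $\mu:\cT\to\cF$ and $\nu_i:\cF\to\cF$ such that
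\begin{equation} \label{eqn:homotopy}
\mathrm{id}_{\cF}-\mu\Sigma=\sum_{i=1}^{r-1}\pi_i\nu_i,
\end{equation}
and such that this map is a projector onto the kernel of $\Sigma$.
\end{prop}

\begin{proof}
If two distinct lines $\ell,\ell''$ span the plane $\Pi$, then
\begin{equation} \label{eqn:pilines}
\pi(1_\ell\otimes1_{\ell''})=\sum_{\ell'\subset\Pi,\ \ell'\neq\ell}(1_\ell\otimes1_{\ell'}-1_{\ell'}\otimes1_\ell).
\end{equation}
So $\Sigma\pi_i=0$ by Lemma \ref{lem:holonomy}.

Suppose that, in some frame, $\ell_{i+1}$ has level $j$ and $\ell_i$ has smaller level. All lines of $\ell_i+\ell_{i+1}$ other than $\ell_i$ then have level $j$. Apply \eqref{eqn:pilines} with $\ell=\ell_{i+1}$. Modulo $\pi_i(\cF)$, it expresses the given frame through frames which have the same first $i-1$ lines and whose $i$-th line has level $j$. The sequence of levels thus increases lexicographically. It follows that the standard frames span $\cF/\sum_i\pi_i(\cF)$. By Lemma \ref{lem:independent}, the kernel of $\Sigma$ is $\sum_i\pi_i(\cF)$, and the images of the standard frames form a basis of $\Sigma(\cF)$.

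The group $N$ of unipotent elements preserving the flag $(L_j)$ is a Sylow $3$-subgroup of $G$. It preserves levels, so it permutes the standard frames. It does so freely, because the stabilizer of a frame in $G$ is $\{\pm1\}^r$. Hence $\Sigma(\cF)$ is a free $\bF_3[N]$-module. It is therefore a projective $\bF_3[G]$-module, and so also an injective one. Let $\mu$ be the composite of a $G$-linear retraction $\cT\to\Sigma(\cF)$ and a $G$-linear section $\Sigma(\cF)\to\cF$. Then $\mathrm{id}_\cF-\mu\Sigma$ is a projector onto $\sum_i\pi_i(\cF)$. The module $\cF$ is projective too, since $N$ permutes all frames freely. So this projector lifts through $(\pi_i):\cF^{r-1}\to\sum_i\pi_i(\cF)$, which gives the $\nu_i$.
\end{proof}

\subsection{The polynomial model: a presentation modulo three} \label{ssec:5.2}

We view $E^{\otimes r}$ as the space of polynomials in $\cP_r$ which are even in each $x_i$. Put
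\[
R:=\pi(E\otimes E)\subset E\otimes E,
\]
with $\pi$ as in \eqref{eqn:pi}.

\begin{thm} \label{thm:presentation}
Over $\bF_3$, the kernel of $\Sigma:T(E)\to\bigoplus_r\cP_r$ is the two-sided ideal generated by $R$.
\end{thm}

\begin{proof}
Fix the length $r$. Let $\Lambda$ be the algebra of formal $\bF_3$-linear combinations of the substitutions \eqref{eqn:substitution}, with $(m_{ij})\in\GL_r(\bF_3)$. It acts on $\cT$. It also acts on $\cP_r$, because we are in characteristic three. The groups $G$ and $\GL_r(\bF_3)$ act simply transitively on the ordered bases of $L$, and the two actions commute. Hence $\Lambda\to\End_G(\cT)$ is an isomorphism.

Let $\eta\in\Lambda$ be the average over the sign changes $\{\pm1\}^r$. Then $\eta\cT=\cF$ and $\eta\cP_r=E^{\otimes r}$. We may regard $\mu$ and $\nu_i$ as elements of $\eta\Lambda$ and $\eta\Lambda\eta$. Proposition \ref{prop:split} becomes a set of identities in $\Lambda$:
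\begin{equation} \label{eqn:Lambda}
\Sigma\pi_i\eta=0,\qquad\eta-\mu\Sigma\eta=\sum_i\pi_i\nu_i.
\end{equation}
These hold in every $\Lambda$-module, in particular in $\cP_r$. They show that the kernel of $\Sigma$ on $E^{\otimes r}$ is
\[
\sum_i\pi_i(E^{\otimes r})=\sum_iE^{\otimes(i-1)}\otimes R\otimes E^{\otimes(r-i-1)}.\qedhere
\]
\end{proof}

\begin{prop} \label{prop:count}
The Hilbert series of $R$ for the weight is $H_R(s)=s^2\beta(s)$, where
\[
\beta(s)=\frac{1+6s+s^2}{8(1-s)^4}+\frac1{4(1-s)^2}-\frac1{8(1+s)^2}-\frac{1-4s+s^2}{4(1+s^2)^2}.
\]
\end{prop}

\begin{proof}
Take $r=2$, so that $G$ has order $48$. The element $p=\eta-\mu\Sigma\eta$ of $\Lambda$ is idempotent. By \eqref{eqn:Lambda}, we have $R=p\cP_2$ and $p\cT=\pi(\cF)$. The module $p\cT$ is a direct summand of the regular module $\cT$, hence projective. It is spanned by the four elements \eqref{eqn:pilines}, one for each line $\ell$, and the only relation between them is that their sum is zero. Its Brauer character $\chi$ is therefore the number of fixed lines minus one. This is the Steinberg module.

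Let $M=\Sym(L\oplus L)$. Each $v\in L$ gives a pair of elements of $M$, one from each copy of $L$, which can be substituted for a vector variable. Evaluating polynomials on bases of $L$ in this way gives a $\Lambda$-linear isomorphism $\cP_2\cong(\cT\otimes M)^G$. Hence $R\cong(p\cT\otimes M)^G$. The dimension of the invariants of a projective module is the sum of its Brauer character over the $3$-regular elements, divided by $|G|$ (\cite{Serre}, \S 18). So the generating series of $R$ by polynomial degree is
\begin{equation} \label{eqn:Molien}
\frac1{48}\sum_{g\ 3\text{-regular}}\frac{\chi(g)}{(1-\lambda_1(g)t)^2(1-\lambda_2(g)t)^2},
\end{equation}
where $\lambda_1(g),\lambda_2(g)$ are the eigenvalues of $g$, lifted to characteristic zero. With $\zeta=e^{\pi i/4}$, the $3$-regular elements are as follows.
\[
\begin{array}{c|cccccc}
\text{eigenvalues}&1,1&-1,-1&1,-1&i,-i&\zeta,\zeta^3&-\zeta,-\zeta^3\\ \hline
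\text{number of elements}&1&1&12&6&6&6\\
\chi&3&3&1&-1&-1&-1
\end{array}
\]
Put $s=t^2$. In \eqref{eqn:Molien}, the first two columns give the first term of $\beta(s)$. The third and fourth columns give the second and third terms, and the last two columns give the fourth. Finally, an element of $E\otimes E$ of degree $d$ has weight $d+4$, which accounts for the factor $s^2$.
\end{proof}

\subsection{Return to characteristic zero} \label{ssec:5.3}

\begin{thm} \label{thm:growth}
We have
\[
1.56<\frac{10}{\sqrt{41}}\leq\gamma(\fu)\leq\gamma(\fu^{\rm geom})\leq\frac{1+\sqrt5}2.
\]
\end{thm}

\begin{proof}
Let $E'\subset E$ be the span of the even monomials of positive degree. Its Hilbert series for the weight is $s\kappa(s)$, where
\[
\kappa(s)=\sum_{d\geq1}(2d+1)s^d=\frac{s(3-s)}{(1-s)^2}.
\]
Apart from its central generator of weight two, $\fu^{\rm geom}$ is a quotient of $\bL(E')\subset T(E')$. The Hilbert series of $T(E')$ is
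\[
\frac1{1-s\kappa(s)}=\frac{(1-s)^2}{(1+s)(1-3s+s^2)}.
\]
Its radius of convergence is $\big(\frac{1+\sqrt5}2\big)^{-2}$. Together with the surjectivity of \eqref{eqn:monodromy}, this gives the last two inequalities.

For the lower bound, let $A=T(E)/(R)$, taken over $\bF_3$. In each weight, $\Sigma$ is given by an integer matrix with respect to the monomial bases, and its rank over $\bQ$ is at least its rank over $\bF_3$. By Theorem \ref{thm:presentation}, Proposition \ref{prop:rep}, Corollary \ref{cor:compare}.(i) and the Poincar\'e--Birkhoff--Witt theorem, we get
\begin{equation} \label{eqn:lower}
\dim_{\bF_3}A_n\leq\dim_\bQ\cU(\fg)_n\leq\dim_\bQ\cU(\fu)_n.
\end{equation}

Let $\mathbf 1\in E$ be the constant polynomial, and let $A'$ be the quotient of $A$ by the ideal that it generates. Then $A'=T(E')/(R')$, where $R'$ is the image of $R$ in $E'\otimes E'$. In length two, we have
\[
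(\Sigma F)(x_1,x_2)=F(x_1,x_2)+F(x_2-x_1,x_1)-F(x_2-x_1,x_2).
\]
This vanishes for $F=\mathbf 1\otimes f-f\otimes\mathbf 1$ with $f\in E'$. These elements therefore lie in $R$, and they map to zero in $R'$. By Proposition \ref{prop:count}, $H_{R'}(s)\leq s^2(\beta(s)-\kappa(s))$ coefficientwise.

Now take $s_0=0.41$. Then $\kappa(s_0)=1.0619/0.3481>3.05$. Bounding the four terms of $\beta$ in turn gives
\[
\beta(s_0)<3.7427+0.7182-0.0628+0.0865<4.485.
\]
Hence
\[
1-H_{E'}(s_0)+H_{R'}(s_0)\leq1-(s_0+s_0^2)\kappa(s_0)+s_0^2\beta(s_0)<1-0.5781\cdot3.05+0.1681\cdot4.485<0.
\]
By Lemma \ref{lem:GS}, $H_{A'}$ diverges at $s_0$. By \eqref{eqn:lower}, so does
\[
H_{\cU(\fu)}(s)=\prod_{n\geq1}(1-s^n)^{-\dim\fu_{2n}}.
\]
Since $s_0<1$, this product converges whenever $\sum_n\dim(\fu_{2n})s_0^n$ does. So the sum diverges, and $\gamma(\fu)\geq s_0^{-1/2}=10/\sqrt{41}$.
\end{proof}

\begin{rmk}
The series used above to bound the relations begins
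\[
s^2(\beta(s)-\kappa(s))=3s^5+12s^6+30s^7+\cdots.
\]
It has terms in weights $10$ and $12$, whereas the first relation attached to a cusp form has weight $14$. Passing to leading terms and reducing modulo three can both create relations. Our argument does not control this loss, and so it does not decide whether $\gamma(\fu)=\gamma(\fu^{\rm geom})$.
\end{rmk}

\end{document}
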